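\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm: CSD}}
\newtheorem*{introB}{Theorem~\ref{thm: equivalence}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wt}{\operatorname{wt}}

\title[Convergence of Cluster Scattering Diagrams]{Convergence of Cluster Scattering Diagrams of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the growth of wall elements in scattering diagrams by regarding them as polynomials in the incoming data. There are two main results. First, for every skew-symmetrizable matrix, all wall functions and all theta functions of the cluster scattering diagram converge on one explicit polydisc, and their coefficients are bounded by products of binomial coefficients. No reddening sequence is assumed. Second, for any consistent scattering diagram with the same structure group, an exponential bound on the incoming data is equivalent to a uniform exponential bound on all walls, and to the analyticity of the total wall-crossing automorphism. The proofs use similarity transformations, which reduce each coefficient to a weighted count of trees, and B\'ezout's theorem, which bounds this count.
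\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
To every skew-symmetrizable integer matrix $B=(b_{ij})_{1\le i,j\le r}$, Gross, Hacking, Keel and Kontsevich \cite{GHKK18} attach a cluster scattering diagram (CSD). Its wall functions, path-ordered products and theta functions are constructed degree by degree, so they are formal series in variables $y_1,\dots,y_r$. The problem treated here is whether these series converge.

The problem has a more general form. A consistent scattering diagram is the same as an element $g$ of the structure group $G$ \cite{KS14}. For each degree $n$ and each $\theta\in n^\perp$ it has a number $h_n(\theta)$, which we call an \emph{exponent}. The diagram is determined by its \emph{initial exponents} $c_n$, which describe the incoming walls and can be prescribed freely. For a quiver with potential, $h_n(\theta)$ and $c_n$ are the rational Donaldson--Thomas (DT) invariants and the rational attractor invariants. One asks whether the $h_n(\theta)$ grow at most exponentially when the $c_n$ do. Kontsevich and Soibelman introduced analytic wall-crossing structures and expect them to occur in DT theory and in Gromov--Witten theory. They also put forward the hypothesis that analyticity is equivalent to exponential bounds \cite[\S1.1]{KS22}. Such a bound is the convergence assumption in the Riemann--Hilbert problems of \cite{Bri19}.

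In rank 2, much is known about the growth of walls \cite{Rei11,Mai16}, and Okada recently proved Douglas' conjecture on the growth rate for Kronecker quivers \cite{Oka26}. In higher rank, if $B$ has a reddening sequence, then $g$ is birational, and one can apply the theorem of \cite{KS22} on the analyticity of factors. For log Calabi--Yau surfaces with negative definite boundary, convergence of the mirror family was proved in \cite{GHK15}. For a general $B$, however, $g$ itself is given only by an infinite recursion, and there is no convergent object to start from. To our knowledge, convergence was not known in this generality.

\subsection{Main results and ideas}
Write $[x]_+=\max(x,0)$. For $m\in\Z^r$ and $n\in\Z_{\ge0}^r$, put $|m|=\sum_i|m_i|$, $\deg n=\sum_in_i$, and
\begin{equation}\label{eq: D}
D_i(m,n)=\max_{\epsilon=\pm1}\Bigl([\epsilon m_i]_++\sum_j[\epsilon b_{ij}]_+n_j\Bigr).
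\end{equation}
We also put
\begin{equation}\label{eq: R}
\kappa=\max\Bigl(1,\ \max_j\sum_i|b_{ij}|\Bigr),\qquad
R=\frac{\kappa^\kappa}{(\kappa+1)^{\kappa+1}}>\frac1{e(\kappa+1)}.
\end{equation}
Let $\delta_1,\dots,\delta_r$ be the exponents of the incoming dilogarithm elements. Let $H_n$ be the maximum of $|h_n(\theta)|$ over the general points $\theta$ of $n^\perp$. The first result solves the problem for all CSDs.

\begin{introA}
The following statements hold for every CSD.\\
\textup{(a)} If $n_i>0$, then, with $D_j=D_j(0,n)$,
\[
H_n\le\frac{\delta_i}{n_i}\binom{D_i+n_i-1}{n_i-1}\prod_{j\ne i}\binom{D_j+n_j-1}{n_j}\le\frac{\delta_i}{n_i}R^{-\deg n}.
\]
\textup{(b)} Every theta function $\vartheta_{Q,m}=x^m\sum_n\lambda_{m,n}(Q)y^n$ satisfies
\[
|\lambda_{m,n}(Q)|\le\prod_{j}\binom{D_j(m,n)+n_j-1}{n_j}\le2^{|m|}R^{-\deg n}.
\]
In particular, all wall functions and all series $x^{-m}\vartheta_{Q,m}$ converge on the polydisc $|y_1|,\dots,|y_r|<R$.
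\end{introA}

The radius depends only on $\kappa$, and not on the rank. As $\kappa\to\infty$, it is optimal up to a factor $\sqrt e+o(1)$ (Example~\ref{ex: sharp}). As applications, the multiplication rule for theta functions converges, and all $F$-polynomials of a cluster pattern are zero-free on a common polydisc.

The second result allows arbitrary initial exponents. We call a family $(c_n)$ \emph{exponentially bounded} if $|c_n|\le C^{\deg n}$ for some $C$.

\begin{introB}
For $g\in G$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The family $(c_n)$ is exponentially bounded.
\item[(b)] The family $(H_n)$ is exponentially bounded.
\item[(c)] For some generic slope function, the exponents in the ordered product expression of $g$ are exponentially bounded.
\item[(d)] The element $g$ is analytic.
\end{itemize}
If they hold, all path-ordered products converge on a common polydisc.
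\end{introB}

The main implication is (a) $\Rightarrow$ (b). The estimates for the other implications apply to all vector fields on a torus. In Theorem~\ref{thm: KS} we use them to decide the hypothesis of Kontsevich and Soibelman, with analyticity understood sector by sector.

Our method comes from Akagi's work in rank 2 \cite{Aka23}. He regards an exponent as a polynomial in the incoming exponents, and he obtains its positivity and a bound for its degree from a recurrence. His tool is the \emph{similarity transformation}, a homomorphism induced by a map of lattices. He attributes it to P.~Cao, and it is related to the changes of lattice in \cite{GPS10,GHKK18}. We let similarity transformations change the rank. Then every coefficient of the polynomial $h_n(\theta)$ becomes an exponent of degree $(1,\dots,1)$ in an auxiliary diagram, where a positive recurrence is available.

The resulting sum over trees is a form of the known flow tree expansion \cite{KS14,AP19,AB22}, and we derive the version that we need. Adding up the weights of all possible trees gives in general only a factorial bound. Arg\"uz and Bousseau \cite{AB23} showed that the contributing trees count rational curves in toric varieties. We write explicit equations for such curves, lift the trees to solutions as in tropical correspondence theorems (cf.\ \cite{NS06}), and apply B\'ezout's theorem. The upper bound obtained in this way (Proposition~\ref{prop: Bezout}) is the new ingredient.

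\subsection{The structure of the paper}
Section~\ref{sec: trees} proves the bound for trees and does not involve scattering diagrams. Section~\ref{sec: CSD} fixes our conventions. Section~\ref{sec: similarity} extends similarity transformations to higher rank, and Section~\ref{sec: forms} applies them to the polynomials $h_n(\theta)$. The two main theorems are proved in Sections~\ref{sec: bounds} and~\ref{sec: analytic}. Section~\ref{sec: further} contains applications and examples.

\section{Weighted counts of binary trees}\label{sec: trees}
Let $S$ be a nonempty finite set, and let $\omega=(\omega_{ab})_{a,b\in S}$ be a skew-symmetric rational matrix. For $T,T'\subset S$ and $\eta\in\R^S$, we write
\[
\omega(T,T')=\sum_{a\in T,\,b\in T'}\omega_{ab},\qquad\eta(T)=\sum_{a\in T}\eta_a,
\]
and $e_T\in\Z^S$ denotes the characteristic vector of $T$.

\begin{dfn}
A vector $\eta\in\R^S$ is \emph{$S$-generic} if $\{v\in\Q^S\mid v\cdot\eta=0\}=\Q e_S$. A \emph{splitting} of such an $\eta$ is a subset $T\subset S$, with complement $T'$, such that $\omega(T,T')>0$ and $\eta(T)<0$. For a splitting $T$, we put
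\[
s_T=-\frac{\eta(T)}{\omega(T,T')}>0,\qquad\eta^T_a=\eta_a+s_T\,\omega(\{a\},S)\quad(a\in S).
\]
\end{dfn}

The $S$-generic vectors are dense in the hyperplane $\eta(S)=0$.

\begin{lem}\label{lem: generic}
For a splitting $T$, we have $\{v\in\Q^S\mid v\cdot\eta^T=0\}=\Q e_T+\Q e_{T'}$. In particular, $\eta^T|_T$ is $T$-generic and $\eta^T|_{T'}$ is $T'$-generic.
\end{lem}
\begin{proof}
Since $\omega(T,S)=\omega(T,T')$ and $\omega(S,S)=0$, we have $\eta^T(T)=\eta^T(S)=0$. Conversely, for $v\in\Q^S$, we have $v\cdot\eta^T=(v-qe_T)\cdot\eta$ with $q=\sum_av_a\,\omega(\{a\},S)/\omega(T,T')\in\Q$. If this vanishes, then $v-qe_T\in\Q e_S$.
\end{proof}

\begin{dfn}
For an $S$-generic $\eta$, we define $w_S(\eta)\in\Q_{\ge0}$ by $w_S(\eta)=1$ if $|S|=1$, and otherwise by
\begin{equation}\label{eq: recurrence}
w_S(\eta)=\sum_{T\text{ a splitting of }\eta}\omega(T,T')\,w_T(\eta^T|_T)\,w_{T'}(\eta^T|_{T'}).
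\end{equation}
\end{dfn}

A \emph{binary tree on $S$} is a rooted tree with leaf set $S$ in which each internal vertex has two unordered children. It has $|S|-1$ internal vertices. For an internal vertex $v$, let $S'_v$ and $S''_v$ be the sets of leaves below its two children. For leaves $a\ne b$, let $a\wedge b$ be their nearest common ancestor. The \emph{weight} of a tree $\tau$ is $\wt(\tau)=\prod_v|\omega(S'_v,S''_v)|$.

\begin{lem}\label{lem: trees}
There is a set $\mathcal T$ of binary trees on $S$, all of nonzero weight, such that $w_S(\eta)=\sum_{\tau\in\mathcal T}\wt(\tau)$. The internal vertices of each $\tau\in\mathcal T$ carry positive labels $s_v$ which increase strictly away from the root and satisfy
\begin{equation}\label{eq: tropical}
\eta_a+\sum_{b\ne a}\omega_{ab}\,s_{a\wedge b}=0\qquad(a\in S).
\end{equation}
\end{lem}
\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. Take a splitting $T$, a tree for $\eta^T|_T$, and a tree for $\eta^T|_{T'}$, with labels $s'_v$. Join the two trees at a new root with label $s_T$, and put $s_v=s_T+s'_v$ at the other internal vertices. For $a\in T$, the left side of \eqref{eq: tropical} equals $\eta^T_a+\sum_{b\in T\setminus\{a\}}\omega_{ab}s'_{a\wedge b}=0$, and similarly for $a\in T'$. The trees so obtained are distinct, because $T$ and $T'$ are not both splittings. By \eqref{eq: recurrence}, their weights add up to $w_S(\eta)$.
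\end{proof}

\begin{lem}\label{lem: det}
For a binary tree $\tau$ on $S$, let $P$ be the $|S|\times(|S|-1)$ matrix with entries $P_{av}=\sum_{b:\,a\wedge b=v}\omega_{ab}$. Then every maximal minor of $P$ equals $\pm\wt(\tau)$.
\end{lem}
\begin{proof}
By skew-symmetry, the rows of $P$ add up to zero, so the maximal minors agree up to sign. We use induction on $|S|$. Let $v$ be a vertex whose children are two leaves $a,b$. The column $v$ has the entries $\omega_{ab}$ and $-\omega_{ab}$ in the rows $a$ and $b$, and zero elsewhere. Delete the row $b$ and expand along this column. We get $\pm\omega_{ab}$ times the minor without the rows $a,b$ and the column $v$. The latter is a maximal minor for the tree in which $v$ has become a leaf, where we set $\omega_{vc}=\omega_{ac}+\omega_{bc}$. By induction, it is $\pm\prod_{u\neq v}|\omega(S'_u,S''_u)|$.
\end{proof}

We now come to the estimate on which the paper rests.

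\begin{prop}\label{prop: Bezout}
Put $d_a=\max_{\epsilon=\pm1}\sum_{b}[\epsilon\,\omega_{ab}]_+$. For every $S$-generic $\eta$ and every $o\in S$, we have
\[
w_S(\eta)\le\prod_{a\ne o}d_a.
\]
\end{prop}
\begin{proof}
We may assume $k=|S|\ge2$. Multiplying $\omega$ by a positive integer $q$ changes neither the splittings nor the vectors $\eta^T$, so it multiplies both sides by $q^{k-1}$. Hence we may assume that $\omega$ is integral. Let
\[
U=\{z\in\C^S\mid z_o=0,\ z_a\ne z_b\text{ for }a\ne b\},
\]
an open subset of $\C^{k-1}$. For $0<\varepsilon<1$, consider on $U$ the $k-1$ equations
\begin{equation}\label{eq: system}
\Phi_a(z):=\varepsilon^{\eta_a}\prod_{b\ne a}(z_a-z_b)^{\omega_{ab}}=1\qquad(a\ne o).
\end{equation}
After clearing denominators, the equation for $a$ is polynomial of degree at most $d_a$. A solution with nonzero Jacobian is an isolated zero of these polynomials in $\C^{k-1}$. By B\'ezout's inequality \cite[\S12.3]{Ful98}, the number of isolated zeros is at most $\prod_{a\ne o}d_a$, even if there are components of positive dimension. It therefore suffices to find $w_S(\eta)$ solutions with nonzero Jacobian when $\varepsilon$ is small.

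Fix $\tau\in\mathcal T$ with its labels $s_v$. Name the children of each internal vertex so that $o\notin S'_v$. For $\xi=(\xi_v)\in(\C^*)^{k-1}$, put
\[
z_a(\xi)=\sum_{v:\,a\in S'_v}\xi_v\,\varepsilon^{s_v}.
\]
Then $z_o(\xi)=0$. A vertex $v$ contributes to $z_a-z_b$ if and only if exactly one of $a,b$ lies in $S'_v$. This holds for $v=a\wedge b$, and any other such $v$ lies strictly below $a\wedge b$. Therefore
\begin{equation}\label{eq: leading}
\varepsilon^{-s_{a\wedge b}}\bigl(z_a(\xi)-z_b(\xi)\bigr)\longrightarrow\pm\xi_{a\wedge b}\qquad(\varepsilon\to0),
\end{equation}
uniformly on compact subsets of $(\C^*)^{k-1}$. By \eqref{eq: tropical}, it follows that
\[
\Phi_a(z(\xi))\longrightarrow\pm\prod_v\xi_v^{P_{av}}\qquad(a\neq o)
\]
in the same sense, with signs independent of $\xi$. By Lemma~\ref{lem: det}, the limiting equations $\pm\prod_v\xi_v^{P_{av}}=1$ have exactly $\wt(\tau)$ solutions, all with nonzero Jacobian. The maps are holomorphic, so their derivatives converge too. By the inverse function theorem, each of these solutions is the limit of solutions $\xi(\varepsilon)$ of $\Phi_a(z(\xi))=1$ with nonzero Jacobian. By the chain rule, the linear map $\xi\mapsto z(\xi)$ is invertible and $(\Phi_a)_{a\neq o}$ has nonzero Jacobian at $z(\xi(\varepsilon))$. Thus $\tau$ gives $\wt(\tau)$ distinct solutions of the required kind.

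It remains to compare different trees. By \eqref{eq: leading}, the solutions given by $\tau$ satisfy $\log|z_a-z_b|/\log\varepsilon\to s_{a\wedge b}$. These limits determine $\tau$, since the set of leaves below $a\wedge b$ is $\{a\}\cup\{c\neq a\mid s_{a\wedge c}\ge s_{a\wedge b}\}$. Hence different trees give different solutions for small $\varepsilon$, and we have found $\sum_{\tau\in\mathcal T}\wt(\tau)=w_S(\eta)$ solutions.
\end{proof}

\section{Ordered products and cluster scattering diagrams}\label{sec: CSD}
Our sign conventions are those of \cite{Nak23,Aka23}.

\subsection{The structure group and exponents}
Let $N=\Z^r$, with basis $e_1,\dots,e_r$ and a skew-symmetric form $\{\,,\}\colon N\times N\to\Q$. We put $N^+=\Z^r_{\ge0}\setminus\{0\}$, $M_\R=\operatorname{Hom}(N,\R)$, and
\[
p^*(n)=\{\cdot,n\},\qquad\beta=\max_{i,j}|\{e_i,e_j\}|,\qquad I(n)=\{v\in N^+\mid n-v\in N^+\}.
\]
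The \emph{structure group} is $G=\exp\g$, with the Baker--Campbell--Hausdorff (BCH) product, where
\[
\g=\prod_{n\in N^+}\C X_n,\qquad[X_n,X_{n'}]=\{n,n'\}X_{n+n'}.
\]
For $\theta\in M_\R$, the conditions $\theta(n)>0$, $\theta(n)=0$, $\theta(n)<0$ define subalgebras $\g^\theta_+,\g^\theta_0,\g^\theta_-$ and subgroups $G^\theta_+,G^\theta_0,G^\theta_-$. Solving degree by degree, we factor every $g\in G$ uniquely as
\[
g=g^\theta_+\,g^\theta_0\,g^\theta_-\qquad(g^\theta_\bullet\in G^\theta_\bullet).
\]

\begin{dfn}
For $n\in N^+$ and $\theta\in n^\perp$, the \emph{exponent} $h_n(\theta)=h_n(g;\theta)$ is the coefficient of $X_n$ in $\log g^\theta_0$. The \emph{initial exponent} is $c_n=c_n(g)=h_n(g;p^*(n))$.
\end{dfn}

Let $G^{(n)}$ be the quotient of $G$ in which $X_v$ is set to zero for all $v\notin I(n)\cup\{n\}$.

\begin{lem}\label{lem: polynomial}
\textup{(a)} The number $h_n(\theta)$ depends only on the image of $g$ in $G^{(n)}$ and on the signs of $\theta$ on $I(n)$.\\
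\textup{(b)} The map $g\mapsto(c_n(g))_n$ is a bijection $G\to\C^{N^+}$. For fixed $\theta$, the exponent $h_n(\theta)$ is a polynomial in the $c_v$. It is homogeneous of weight $n$ if $c_v$ is given weight $v$.
\end{lem}
\begin{proof}
The factorization descends to $G^{(n)}$ and is unique there, which gives (a). Write $\log g=\sum_v x_vX_v$. By the BCH formula and induction on the degree, the coefficient of $X_n$ in the logarithm of the relevant factor is $x_n$ plus a polynomial of weight $n$ in the $x_v$ with $v\in I(n)$. In particular, $h_n(\theta)$ and $c_n$ have this form. Inverting the triangular substitution $(x_n)\mapsto(c_n)$ gives (b).
\end{proof}

\begin{dfn}
Let $\theta,\theta'\in n^\perp$. We say that $\theta$ is \emph{$n$-regular} if $\{v,n\}=0$ for all $v\in I(n)$ with $\theta(v)=0$. We say that $\theta'$ \emph{refines} $\theta$ if $\theta'(v)$ has the sign of $\theta(v)$ for all $v\in I(n)$ with $\theta(v)\ne0$.
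\end{dfn}

Every point of $n^\perp$ near $\theta$ refines $\theta$. The point $p^*(n)$ is $n$-regular. So is every \emph{general point of $n^\perp$}, by which we mean a point whose kernel in $N$ is $\Q n\cap N$.

\begin{lem}\label{lem: crossing}
Suppose that $\theta'\in n^\perp$ refines $\theta\in n^\perp$.\\
\textup{(a)} If $\theta$ is $n$-regular, then $h_n(\theta')=h_n(\theta)$.\\
\textup{(b)} If $\theta$ vanishes on exactly two elements $v$ and $v'=n-v$ of $I(n)$, and $\theta'(v)>0$, then
\[
h_n(\theta')=h_n(\theta)-\tfrac12\{v,v'\}\,h_v(\theta)\,h_{v'}(\theta).
\]
\end{lem}
\begin{proof}
We work in $G^{(n)}$, where $g^\theta_\pm\in G^{\theta'}_\pm$. Hence $g_0^{\theta'}$ is the middle factor in the $\theta'$-factorization of $g^\theta_0$, and this factorization takes place in $G^\theta_0$.

(a) The coefficient of $X_n$ vanishes on $[\g^\theta_0,\g^\theta_0]$, because $\{v,n-v\}=\{v,n\}$. So the coefficient of $X_n$ in the logarithm is a homomorphism $G^\theta_0\to\C$. It vanishes on the two outer factors, since $\theta'(n)=0$.

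(b) Here $\g^\theta_0$ is spanned by $X_v$, $X_{v'}$ and the central element $X_n$. The claim follows from the identity
\[
e^{aX_v+bX_{v'}+cX_n}=e^{aX_v}\,e^{(c-\frac12\{v,v'\}ab)X_n}\,e^{bX_{v'}}.\qedhere
\]
\end{proof}

We put $H_n=\max\{|h_n(\theta)|\mid\theta\text{ is $n$-regular}\}$. The maximum exists by Lemma~\ref{lem: polynomial}~(a), and it is attained at a general point of $n^\perp$ by Lemma~\ref{lem: crossing}~(a).

\subsection{Cluster scattering diagrams and theta functions}
We call $Q\in M_\R$ \emph{general} if its kernel in $N$ is zero. Then $g^Q_0=1$. We use the following description from \cite[\S2.1]{KS14} and \cite[\S1.2]{GHKK18}. Equivalence classes of consistent scattering diagrams correspond bijectively to elements $g\in G$. The wall element at a general point $\theta$ of $n^\perp$ is $g^\theta_0$. The path-ordered product from a general $Q$ to a general $Q'$ is
\begin{equation}\label{eq: path}
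\p_{Q,Q'}=g^{Q'}_-(g^Q_-)^{-1}=(g^{Q'}_+)^{-1}g^Q_+.
\end{equation}
For primitive $n$, the incoming wall element with normal $n$ is $\exp(\sum_kc_{kn}X_{kn})$.

Let $\delta_1,\dots,\delta_r$ be positive integers such that $b_{ij}=\{\delta_ie_i,e_j\}\in\Z$. Every skew-symmetrizable matrix $B$ arises in this way. The \emph{cluster scattering diagram} is the consistent diagram whose only incoming walls carry the dilogarithm elements $\Psi[e_i]^{\delta_i}$ \cite[Thm.~1.21]{GHKK18}. That is,
\begin{equation}\label{eq: initial}
c_{ke_i}=\frac{(-1)^{k+1}\delta_i}{k^2}\quad(k\ge1),\qquad c_n=0\quad\text{for all other }n.
\end{equation}

We identify $m\in\Z^r$ with the element of $M_\R$ given by $m(e_i)=m_i/\delta_i$. The group $G$ acts on $\C[x_1^{\pm1},\dots,x_r^{\pm1}][[y_1,\dots,y_r]]$ through the derivations
\begin{equation}\label{eq: action}
X_v(x^my^n)=\bigl(m(v)+\{v,n\}\bigr)x^my^{n+v}.
\end{equation}
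The principal coefficients $t^n=y^nx^{-p^*(n)}$ are invariant. For primitive $n$ and general $\theta\in n^\perp$, we have
\begin{equation}\label{eq: wall function}
g^\theta_0(x^m)=x^mf_\theta^{\,m(n)},\qquad f_\theta=\exp\Bigl(\sum_{k\ge1}k\,h_{kn}(\theta)\,y^{kn}\Bigr).
\end{equation}
The \emph{wall function} of \cite{GHKK18} at $\theta$ is a positive rational power of $f_\theta$.

For general $Q$, the \emph{theta function} of the CSD with principal coefficients is a sum over broken lines ending at $Q$ \cite[\S3]{GHKK18}. It has the form
\[
\vartheta_{Q,m}=x^m\sum_{n\in\Z^r_{\ge0}}\lambda_{m,n}(Q)\,y^n,\qquad\lambda_{m,0}(Q)=1.
\]
We only need the following characterization.

\begin{lem}\label{lem: theta}
For fixed $m$, the family $(\vartheta_{Q,m})_Q$ is the only family of series of this form with the following properties.
\begin{itemize}
\item[(T1)] $\vartheta_{Q',m}=\p_{Q,Q'}(\vartheta_{Q,m})$ for all general $Q,Q'$.
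\item[(T2)] For $n\in N^+$, we have $\lambda_{m,n}(Q)=0$ if $Q$ is sufficiently near $m+p^*(n)$.
\end{itemize}
\end{lem}
\begin{proof}
Property (T1) is \cite[Thm.~3.5]{GHKK18}. A broken line contributing to $\lambda_{m,n}(Q)$ with $n\ne0$ must bend. Its last bend lies on the ray $Q+\R_{\ge0}(m+p^*(n))$, and on $v^\perp$ for some $v\in I(n)\cup\{n\}$. If $Q$ is general and near $m+p^*(n)$, this ray meets none of these hyperplanes. This gives (T2).

Suppose that two such families differ. Take $n$ of least degree such that their difference has a nonzero coefficient of $x^my^n$ for some $Q$. By (T1), this coefficient is independent of $Q$, which contradicts (T2).
\end{proof}

\section{Similarity transformations between structure groups}\label{sec: similarity}
In \cite[\S4]{Aka23}, a $2\times2$ matrix acts on a fixed structure group, and the generators are divided by its determinant so that the bracket is preserved. If we pull back the form instead, the matrix need not be square.

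\begin{dfn}
Let $v^1,\dots,v^k\in N^+$, not necessarily distinct. Define $F\colon\Z^k\to N$ by $Fe_a=v^a$, and give $\Z^k$ the skew-symmetric form with matrix $\omega_{ab}=\{v^a,v^b\}$. Let $G'$ be the structure group of $\Z^k$. The \emph{similarity transformation} $F\colon G'\to G$ is the homomorphism induced by $X_v\mapsto X_{Fv}$.
\end{dfn}

This is well defined, since $F$ preserves the forms and has finite fibers on $\Z^k_{\ge0}$.

\begin{prop}\label{prop: similarity}
For $g'\in G'$, $n\in N^+$ and $\theta\in n^\perp$, we have
\[
h_n(Fg';\theta)=\sum_{Fv=n}h_v(g';\theta\circ F),\qquad c_n(Fg')=\sum_{Fv=n}c_v(g'),
\]
where $v$ runs over $\Z^k_{\ge0}$.
\end{prop}
\begin{proof}
The map $F$ sends the three subgroups defined by $\theta\circ F$ into those defined by $\theta$. By uniqueness of the factorization, $(Fg')^\theta_0=F\bigl((g')^{\theta\circ F}_0\bigr)$, which is the first equality. If $Fv=n$, then $p^*(n)\circ F=\{F\cdot,Fv\}=p^*(v)$. So the second equality is the case $\theta=p^*(n)$.
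\end{proof}

\section{Admissible forms of exponents}\label{sec: forms}
The aim of this section is the following restriction on the polynomials of Lemma~\ref{lem: polynomial}.

\begin{thm}\label{thm: form}
Let $\theta$ be $n$-regular. Then
\begin{equation}\label{eq: form}
h_n(\theta)=\sum_{k\ge1}\frac1{k!}\sum_{\substack{v^1,\dots,v^k\in N^+\\v^1+\dots+v^k=n}}W_\theta(v^1,\dots,v^k)\,c_{v^1}\cdots c_{v^k},
\end{equation}
where the coefficients are independent of $g$ and satisfy, for every $o\in\{1,\dots,k\}$,
\begin{equation}\label{eq: W bound}
0\le W_\theta(v^1,\dots,v^k)\le\prod_{a\ne o}\Bigl(\max_{\epsilon=\pm1}\sum_{b}[\epsilon\{v^a,v^b\}]_+\Bigr).
\end{equation}
\end{thm}

\subsection{The recurrence in squarefree degrees}
Give $\Z^k$ the form with a skew-symmetric rational matrix $\omega$. For $q\in\C^k$, let $g(q)$ be the element of its structure group with $c_{e_a}=q_a$ and all other initial exponents zero. We write $g(\mathbf1)$ when all $q_a=1$. By homogeneity,
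\begin{equation}\label{eq: homogeneous}
h_v(g(q);\eta)=q^v\,h_v(g(\mathbf1);\eta).
\end{equation}

\begin{prop}\label{prop: recurrence}
Let $S\subset\{1,\dots,k\}$ be nonempty, and let $\eta\in\R^k$ be such that $\eta|_S$ is $S$-generic. Then $h_{e_S}(g(\mathbf1);\eta)=w_S(\eta|_S)$.
\end{prop}
\begin{proof}
We use induction on $|S|$. For $|S|=1$ both sides are $1$. Let $|S|\ge2$, and consider the ray $\eta(s)=\eta+s\,p^*(e_S)$, $s\ge0$, in $e_S^\perp$. Its coordinates are $\eta_a+s\,\omega(\{a\},S)$. For large $s$, the point $\eta(s)$ refines $p^*(e_S)$. Hence $h_{e_S}(\eta(s))=c_{e_S}=0$ by Lemma~\ref{lem: crossing}~(a).

The elements of $I(e_S)$ are the vectors $e_T$ with $\emptyset\ne T\subsetneq S$. The ray meets $e_T^\perp$ exactly when $T$ or $T'=S\setminus T$ is a splitting. Thus $h_{e_S}(\eta(s))$ can change only at the times $s_T$, with $T$ a splitting. By Lemma~\ref{lem: generic}, the point $\eta(s_T)$ vanishes on exactly two elements $e_T,e_{T'}$ of $I(e_S)$. The ray is positive on $e_{T'}$ just before $s_T$, and on $e_T$ just after $s_T$. Applying Lemma~\ref{lem: crossing}~(b) on both sides, we find that $h_{e_S}$ drops at $s_T$ by
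\[
\omega(T,T')\,h_{e_T}(\eta(s_T))\,h_{e_{T'}}(\eta(s_T)).
\]
By induction, this is the term of \eqref{eq: recurrence} indexed by $T$. The sum of all drops is $h_{e_S}(\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: form}}
Let $W_\theta(v^1,\dots,v^k)$ be the value at $c=0$ of the derivative $\partial^kh_n(\theta)/\partial c_{v^1}\cdots\partial c_{v^k}$. By Lemma~\ref{lem: polynomial}~(b), equation \eqref{eq: form} is then Taylor's formula.

Fix $v^1,\dots,v^k$ with sum $n$. Let $F$ be the corresponding similarity transformation, and put $S=\{1,\dots,k\}$. By Proposition~\ref{prop: similarity}, the element $Fg(q)$ has the initial exponents $c_v=\sum_{a:\,v^a=v}q_a$. By the chain rule, $W_\theta(v^1,\dots,v^k)$ is the coefficient of $q_1\cdots q_k$ in $h_n(Fg(q);\theta)$. Proposition~\ref{prop: similarity} and \eqref{eq: homogeneous} now give
\[
W_\theta(v^1,\dots,v^k)=h_{e_S}(g(\mathbf1);\theta\circ F).
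\]
Since $F$ maps $I(e_S)$ into $I(n)$ and preserves the forms, $\theta\circ F$ is $e_S$-regular. By Lemma~\ref{lem: crossing}~(a), we may replace it by a nearby $S$-generic point $\eta$. Then the right side is $w_S(\eta)$ by Proposition~\ref{prop: recurrence}, and \eqref{eq: W bound} follows from Proposition~\ref{prop: Bezout}.\qed

\section{Bounds for walls and theta functions}\label{sec: bounds}
For $n\in N^+$, define a linear function $L_n$ on $N$ by
\[
L_n(e_i)=\max_{\epsilon=\pm1}\sum_j[\epsilon\{e_i,e_j\}]_+\,n_j.
\]
We write $[y^n]f$ for the coefficient of $y^n$ in $f$. If $f$ has nonnegative coefficients, then $[y^n]f\le\rho^{-\deg n}f(\rho,\dots,\rho)$ for every $\rho>0$.

\begin{thm}\label{thm: majorant}
For every $g\in G$, $n\in N^+$ and $1\le i\le r$, we have
\begin{equation}\label{eq: majorant}
n_iH_n\le[y^n]\Bigl(\sum_{v\in N^+}v_i|c_v|y^v\Bigr)\exp\Bigl(\sum_{v\in N^+}L_n(v)|c_v|y^v\Bigr).
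\end{equation}
Consequently, if $K=\sum_v\deg(v)|c_v|\rho^{\deg v}$ is finite for some $\rho>0$, then
\begin{equation}\label{eq: exponential}
H_n\le\frac K{\deg n}\Bigl(\frac{e^{\beta K}}\rho\Bigr)^{\deg n}.
\end{equation}
\end{thm}
\begin{proof}
Let $v^1+\dots+v^k=n$. For $\epsilon=\pm1$, we have
\[
\sum_b[\epsilon\{v^a,v^b\}]_+\le\sum_b\sum_{j,l}v^a_jv^b_l\,[\epsilon\{e_j,e_l\}]_+\le L_n(v^a).
\]
Multiply \eqref{eq: W bound} by $v^o_i$ and sum over $o$. This gives
\[
n_iW_\theta(v^1,\dots,v^k)\le\sum_{o=1}^kv^o_i\prod_{a\ne o}L_n(v^a).
\]
Insert this in \eqref{eq: form}, with each $c_v$ replaced by $|c_v|$. The $k$ values of $o$ contribute equally, so $1/k!$ becomes $1/(k-1)!$, and we obtain \eqref{eq: majorant}. For \eqref{eq: exponential}, sum over $i$, use $L_n(v)\le\beta\deg(n)\deg(v)$, and evaluate at $(\rho,\dots,\rho)$.
\end{proof}

We now turn to CSDs, with the notation \eqref{eq: D} and \eqref{eq: R}. Here $\binom{-1}{0}=1$.

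\begin{thm}\label{thm: CSD}
The following statements hold for every CSD.\\
\textup{(a)} If $n_i>0$, then, with $D_j=D_j(0,n)$,
\[
H_n\le\frac{\delta_i}{n_i}\binom{D_i+n_i-1}{n_i-1}\prod_{j\ne i}\binom{D_j+n_j-1}{n_j}\le\frac{\delta_i}{n_i}R^{-\deg n}.
\]
\textup{(b)} Every theta function $\vartheta_{Q,m}=x^m\sum_n\lambda_{m,n}(Q)y^n$ satisfies
\[
|\lambda_{m,n}(Q)|\le\prod_{j}\binom{D_j(m,n)+n_j-1}{n_j}\le2^{|m|}R^{-\deg n}.
\]
In particular, all wall functions and all series $x^{-m}\vartheta_{Q,m}$ converge on the polydisc $|y_1|,\dots,|y_r|<R$.
\end{thm}

For (b), we use the framing construction familiar from DT theory. Fix $m$, and extend the form to $\tilde N=\Z e_0\oplus N$ by $\{v,e_0\}=m(v)$ for $v\in N$. Let $\tilde g$ be the element of the structure group of $\tilde N$ with $c_{e_0}=1$, with the initial exponents \eqref{eq: initial} on $N^+$, and with all others zero.

\begin{lem}\label{lem: framing}
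Let $Q$ be general and $n\in\Z^r_{\ge0}$. Extend $Q$ to $\tilde Q$ on $\tilde N$ so that $\tilde Q(e_0+n)=0$. Then $\tilde Q$ is $(e_0+n)$-regular, and $\lambda_{m,n}(Q)=h_{e_0+n}(\tilde g;\tilde Q)$.
\end{lem}
\begin{proof}
If $v\in I(e_0+n)$, then $v$ or $e_0+n-v$ lies in $N^+$. So $\tilde Q(v)\ne0$, which proves regularity.

By Lemma~\ref{lem: polynomial}~(a), we may set to zero all generators whose $e_0$-coordinate is at least $2$. Then $\mathcal V=\prod_{v\in\Z^r_{\ge0}}\C X_{e_0+v}$ is an abelian ideal, and the group becomes $\exp(\mathcal V)\rtimes G$. Under $X_{e_0+v}\mapsto x^my^v$, the adjoint action of $\g$ on $\mathcal V$ is the action \eqref{eq: action}. The image of $\tilde g$ in $G$ has the initial exponents \eqref{eq: initial}, so it is the element $g$ of the CSD. Hence, for some $\xi\in\mathcal V$,
\[
\tilde g=\exp(\xi)\,g=g^Q_+\exp(\xi^Q)\,g^Q_-,\qquad\xi^Q=(g^Q_+)^{-1}(\xi).
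\]
Splitting $\xi^Q$ according to the sign of $\tilde Q$ yields the $\tilde Q$-factorization of $\tilde g$. So the coefficient of $X_{e_0+n}$ in $\xi^Q$ is $h_{e_0+n}(\tilde g;\tilde Q)$. For $n=0$, it equals $c_{e_0}=1$.

The family $(\xi^Q)_Q$ satisfies (T1) by \eqref{eq: path}. The restriction of $p^*(e_0+n)$ to $N$ is $m+p^*(n)$. If $n\ne0$ and $Q$ is near $m+p^*(n)$, then $\tilde Q$ is near $p^*(e_0+n)$, and $h_{e_0+n}(\tilde g;\tilde Q)=c_{e_0+n}=0$ by Lemma~\ref{lem: crossing}~(a). This is (T2). By Lemma~\ref{lem: theta}, we conclude that $\xi^Q=\vartheta_{Q,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: CSD}]
Put $\rho=1/(\kappa+1)\le1/2$, so that $R=\rho(1-\rho)^\kappa$. By \eqref{eq: D} and \eqref{eq: R}, we have
\begin{equation}\label{eq: sum of D}
\sum_jD_j(m,n)\le|m|+\kappa\deg n.
\end{equation}

(a) We have $\delta_jL_n(e_j)=D_j$. With the initial exponents \eqref{eq: initial}, inequality \eqref{eq: majorant} gives
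\begin{align*}
n_iH_n&\le\delta_i\,[y^n]\bigl(-\log(1-y_i)\bigr)\prod_j(1-y_j)^{-D_j}\\
&\le\delta_i\,[y^n]\frac{y_i}{1-y_i}\prod_j(1-y_j)^{-D_j}.
\end{align*}
The last coefficient is the stated product of binomial coefficients. By \eqref{eq: sum of D}, it is at most $\frac\rho{1-\rho}R^{-\deg n}\le R^{-\deg n}$.

(b) In $\tilde N$, we have $\delta_jL_{e_0+n}(e_j)=D_j(m,n)$ for $1\le j\le r$. Apply \eqref{eq: majorant} to $\tilde g$, the degree $e_0+n$ and the index $0$. The first factor on its right side is $y_0$. Hence Lemma~\ref{lem: framing} gives
\[
|\lambda_{m,n}(Q)|\le[y^n]\prod_j(1-y_j)^{-D_j(m,n)}=\prod_j\binom{D_j(m,n)+n_j-1}{n_j}.
\]
By \eqref{eq: sum of D}, this is at most $(1-\rho)^{-|m|}R^{-\deg n}\le2^{|m|}R^{-\deg n}$.

The last assertion follows from (a), (b) and \eqref{eq: wall function}.
\end{proof}

\section{Analyticity of ordered products}\label{sec: analytic}
\subsection{Two estimates}
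Let $E$ be a finite-dimensional normed complex vector space, with linear forms $\ell_1,\dots,\ell_r$ of norm at most $\beta$. Let $\mathcal U$ be the set of series $u=\sum_{n\in N^+}u_ny^n$ with $u_n\in E$. For a series $f$ with coefficients in $\C$ or $E$, put
\[
f^u=f\bigl(y_1e^{\ell_1(u)},\dots,y_re^{\ell_r(u)}\bigr),\qquad\|f\|_\rho=\sum_n\|f_n\|\rho^{\deg n}.
\]
The rule $u*u'=u+(u')^u$ satisfies $f^{u*u'}=(f^{u'})^u$ and makes $\mathcal U$ a group. The series supported on an additively closed subset of $N^+$ form a subgroup. Since $\|\cdot\|_\rho$ is submultiplicative, we have
\begin{equation}\label{eq: substitution}
\|f^u\|_\rho\le\|f\|_\sigma\qquad\text{if }\|u\|_\rho\le K\text{ and }\rho=\sigma e^{-\beta K}.
\end{equation}

The first estimate is a variant of the convergence of BPS automorphisms in \cite{Bri19}.

\begin{lem}\label{lem: product}
Let $u$ be a product, in any total order, of elements $u^{(\alpha)}\in\mathcal U$, only finitely many of which are nonzero up to any given degree. If $\sum_\alpha\|u^{(\alpha)}\|_\sigma\le K$, then $\|u\|_\rho\le K$ for $\rho=\sigma e^{-\beta K}$.
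\end{lem}
\begin{proof}
If $\|u'\|_\rho\le K$, then $\|u'*u^{(\alpha)}\|_\rho\le\|u'\|_\rho+\|u^{(\alpha)}\|_\sigma$ by \eqref{eq: substitution}. By induction, the $\rho$-norm of a finite subproduct is at most the sum of the $\sigma$-norms of its factors. Up to any given degree, $u$ agrees with a finite subproduct.
\end{proof}

The second estimate is a version of the analyticity of factors in \cite{KS22}, with constants that do not depend on $\theta$.

\begin{lem}\label{lem: factor}
Let $\theta\in M_\R$, and let $u=u_+*u_0*u_-$, where the factors are supported on $\theta>0$, $\theta=0$ and $\theta<0$, respectively. If $\|u\|_\sigma\le K$, then $\|u_0\|_\rho\le K$ for $\rho=\sigma e^{-\beta K}$.
\end{lem}
\begin{proof}
Let $w$ be the inverse of $u_+$. Then $w+u^w=u_0+(u_-)^{u_0}$. Comparing supports, we see that $-w$ and $u_0$ are the parts of $u^w$ supported on $\theta>0$ and on $\theta=0$. Let $w_{\le d}$ be the truncation of $w$ to degrees at most $d$. Suppose that $\|w_{\le d}\|_\rho\le K$, which is true for $d=0$. Since $u$ has no constant term, $u^w$ agrees with $u^{w_{\le d}}$ up to degree $d+1$. The latter series has $\rho$-norm at most $K$ by \eqref{eq: substitution}. Hence $\|w_{\le d+1}\|_\rho\le K$ and $\|(u_0)_{\le d+1}\|_\rho\le K$, and the claim follows by induction.
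\end{proof}

\subsection{Scattering diagrams}
Take $E=N\otimes\C$ with the $\ell^1$-norm, and $\ell_i=\{\cdot,e_i\}$. For $g\in G$, define $u_g\in\mathcal U$ by
\[
g(x^m)=x^m\exp\bigl(m(u_g)\bigr)\qquad\text{for all }m.
\]
Here we allow all $m\in\operatorname{Hom}(N,\Q)$ in \eqref{eq: action}, so that no $\delta_i$ are needed. Since $t^{e_i}$ is invariant, we have $g(y_i)=y_ie^{\ell_i(u_g)}$, and therefore $u_{gg'}=u_g*u_{g'}$. If $\log g$ is supported on an additively closed set, so is $u_g$. If $\log g=\sum_vh_vX_v$ involves only proportional vectors $v$, then
\begin{equation}\label{eq: u of wall}
u_g=\sum_vh_v\,v\,y^v.
\end{equation}
We call $g$ \emph{analytic} if $\|u_g\|_\sigma<\infty$ for some $\sigma>0$.

A \emph{slope function} is a function $\mu(n)=Q(n)/\zeta(n)$, where $Q,\zeta\in M_\R$ and $\zeta>0$ on $N^+$. It is \emph{generic} if $\mu(n)=\mu(n')$ implies $\{n,n'\}=0$. For a general $Q$, this holds whenever $\zeta$ avoids countably many hyperplanes. For a generic $\mu$, solving degree by degree gives a unique \emph{ordered product expression}
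\begin{equation}\label{eq: ordered}
g=\prod_{n\in N^+}\exp\bigl(a_\mu(n)X_n\bigr)
\end{equation}
in which the slopes decrease from left to right. Grouping the factors of slope greater than, equal to and less than $\mu(n)$, we find $a_\mu(n)=h_n(Q-\mu(n)\zeta)$. The point $Q-\mu(n)\zeta$ is $n$-regular, so $|a_\mu(n)|\le H_n$.

\begin{thm}\label{thm: equivalence}
For $g\in G$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The family $(c_n)$ is exponentially bounded.
\item[(b)] The family $(H_n)$ is exponentially bounded.
\item[(c)] For some generic slope function $\mu$, the family $(a_\mu(n))$ is exponentially bounded.
\item[(d)] The element $g$ is analytic.
\end{itemize}
If they hold, there are $\rho,K>0$ such that $\|u_{\p_{Q,Q'}}\|_\rho\le K$ for all general $Q,Q'$.
\end{thm}
\begin{proof}
The implication (a) $\Rightarrow$ (b) is \eqref{eq: exponential}. Condition (b) implies (a) and (c), since $|c_n|\le H_n$ and $|a_\mu(n)|\le H_n$. Under (c), the sum $\sum_n\deg(n)|a_\mu(n)|\sigma^{\deg n}$ is finite for small $\sigma$. So (d) follows from \eqref{eq: u of wall}, \eqref{eq: ordered} and Lemma~\ref{lem: product}. Under (d), Lemma~\ref{lem: factor} gives $\|u_{g^\theta_0}\|_\rho\le K$ with $\rho,K$ independent of $\theta$. Taking $\theta$ general in $n^\perp$ and using \eqref{eq: u of wall}, we get $H_n\le K\rho^{-\deg n}$, which is (b).

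For the last assertion, choose $\sigma>0$ such that $K=2\sum_n\deg(n)H_n\sigma^{\deg n}$ is finite. For a general $Q$, the element $g^Q_-$ is the product of the factors of negative slope in an expression \eqref{eq: ordered}. By \eqref{eq: path}, $\p_{Q,Q'}$ is therefore a product of elements $\exp(aX_n)$ with $|a|\le H_n$, in which each $n$ occurs at most twice. Now apply Lemma~\ref{lem: product}.
\end{proof}

\subsection{Stability data on vector fields}
Let $\Gamma$ be a lattice with a norm. Stability data on the vector fields of a torus \cite{KS22} consist of a homomorphism $Z\colon\Gamma\to\C$ and elements $a(\gamma)\in\operatorname{Hom}(\Gamma,\C)$ for $\gamma\ne0$. They satisfy $\|\gamma\|\le C_0|Z(\gamma)|$ on the support of $a$, for some $C_0$. We regard $a(\gamma)$ as the derivation $y^\nu\mapsto\langle a(\gamma),\nu\rangle y^{\nu+\gamma}$.

For a ray $l\subset\C$, put $A_l=\exp\sum_{Z(\gamma)\in l}a(\gamma)$. For a closed sector $V$ of angle less than $\pi$, let $A_V$ be the clockwise product of the $A_l$ with $l\subset V$. We call the data \emph{analytic} if, for all $V$ and $\nu$, the coefficients of $y^{-\nu}A_V(y^\nu)$ grow at most exponentially. In \cite{KS22} analyticity is phrased through cyclic covers by sectors; we work with this sectorwise formulation. Define $\tilde a(\gamma)\in\operatorname{Hom}(\Gamma,\C)$, for $Z(\gamma)\neq0$, by
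\[
A_l(y^\nu)=y^\nu\exp\Bigl(\sum_{Z(\gamma)\in l}\langle\tilde a(\gamma),\nu\rangle y^\gamma\Bigr).
\]

\begin{thm}\label{thm: KS}
Stability data are analytic if and only if $\|\tilde a(\gamma)\|\le C^{\|\gamma\|}$ for some $C$. Moreover, $\tilde a=a$ if $\langle a(\gamma),\gamma'\rangle=0$ for all $\gamma,\gamma'$ in the support whose central charges lie on the same ray. This holds for Hamiltonian data with a generic central charge.
\end{thm}
\begin{proof}
Fix $V$, and take a real linear form $\phi$ on $\C$ with $\phi(z)\ge|z|$ on $V$. The degrees occurring in the $A_l$ with $l\subset V$ lie in the cone $\|\gamma\|\le C_0\phi(Z(\gamma))$. This cone is closed, convex and contains no line. So we can identify $\Gamma$ with $N$ in such a way that these degrees lie in $N^+$.

Take $E=\operatorname{Hom}(N,\C)$, and let $\ell_i$ be the evaluation at $e_i$. Writing $A(y^\nu)=y^\nu\exp\langle u_A,\nu\rangle$, we have $u_{AA'}=u_A*u_{A'}$ and $u_{A_l}=\sum_{Z(\gamma)\in l}\tilde a(\gamma)y^\gamma$. If $\tilde a$ is exponentially bounded, then $\sum_{l\subset V}\|u_{A_l}\|_\sigma<\infty$ for small $\sigma$, and $u_{A_V}$ converges by Lemma~\ref{lem: product}. Conversely, suppose that $u_{A_V}$ converges. For $l=\R_{>0}z\subset V$, the middle factor of $A_V$ for $\theta=\operatorname{Im}(Z/z)$ is $A_l$. By Lemma~\ref{lem: factor}, $\|u_{A_l}\|_\rho\le K$ with $\rho,K$ independent of $l$. Since three sectors cover the plane, $\tilde a$ is exponentially bounded.

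Under the last assumption, the derivation $\log A_l$ annihilates the series $\sum_{Z(\gamma)\in l}\langle a(\gamma),\nu\rangle y^\gamma$. Exponentiating its action on $y^\nu$ gives $\tilde a=a$. For Hamiltonian data, $a(\gamma)$ is a multiple of $\{\gamma,\cdot\}$, and genericity means that $\{\gamma,\gamma'\}=0$ on each ray.
\end{proof}

In general, $\tilde a$ cannot be replaced by $a$; see Example~\ref{ex: Baker}.

\section{Further results and examples}\label{sec: further}
\subsection{Products of theta functions}
For a CSD, the coefficients $\lambda_{m,n}(Q)$ are nonnegative integers, and there are formal expansions
\begin{equation}\label{eq: multiplication}
\vartheta_{Q,m}\,\vartheta_{Q,m'}=\sum_{n\in\Z^r_{\ge0}}\alpha_n\,t^n\,\vartheta_{Q,\,m+m'+p^*(n)}\qquad(\alpha_n\in\Z_{\ge0})
\end{equation}
\cite[Thm.~1.13, Prop.~6.4]{GHKK18}. The sum is allowed to be infinite.

\begin{cor}
The sum \eqref{eq: multiplication} converges absolutely and locally uniformly for $x\in(\C^*)^r$ and $|y_1|,\dots,|y_r|<R$. There it is an identity of holomorphic functions.
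\end{cor}
\begin{proof}
After division by $x^{m+m'}$, each term is a series in $y$ with nonnegative coefficients. Their formal sum converges at $(\rho,\dots,\rho)$ for $\rho<R$ by Theorem~\ref{thm: CSD}. So the double series converges absolutely and uniformly for $|y_i|\le\rho$, and it may be rearranged.
\end{proof}

\subsection{Zeros of $F$-polynomials}
\begin{cor}
For every skew-symmetrizable $B$, there are $\rho,K>0$ with the following property. If $F$ is the $F$-polynomial of a cluster monomial with $g$-vector $m$, then
\[
e^{-K|m|}\le|F(y)|\le e^{K|m|}\qquad\text{for }|y_1|,\dots,|y_r|\le\rho.
\]
\end{cor}
\begin{proof}
Let $Q$ be a general point of a cluster chamber containing $m$, and let $Q'$ be a general point of the positive chamber. By \cite[Cor.~3.9, Thm.~4.9]{GHKK18}, we have $\vartheta_{Q,m}=x^m$ and $\vartheta_{Q',m}=x^mF(y)$. By (T1), $F=\exp\bigl(m(u_{\p_{Q,Q'}})\bigr)$. The claim follows from Theorem~\ref{thm: equivalence}, since the family \eqref{eq: initial} is bounded.
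\end{proof}

\subsection{Examples}
\begin{ex}\label{ex: sharp}
Let $r=2$, $\{e_2,e_1\}=1$ and $\delta_1=\delta_2=\kappa\ge3$, and put $p=(\kappa-1)^2$. By \cite{Rei11} (see also \cite[Rem.~6.2]{Aka23}), the outgoing wall function with normal $(1,1)$ is a positive power of
\[
\sum_{k\ge0}\frac1{(p-1)k+1}\binom{pk}k(y_1y_2)^k.
\]
This series diverges for $|y_1y_2|>(p-1)^{p-1}/p^p$. Hence the radius in Theorem~\ref{thm: CSD} cannot be taken larger than $(1+o(1))/(\sqrt e\,\kappa)$ as $\kappa\to\infty$, while $R=(1+o(1))/(e\kappa)$.
\end{ex}

\begin{ex}
For a quiver with potential, the rational numerical DT invariants are, up to sign, the exponents of an element of $G$ \cite{Bri17,AB22}. By Theorem~\ref{thm: equivalence}, they are exponentially bounded, uniformly in the generic stability parameter, exactly when the attractor invariants are. Consider the quiver with potential of local $\mathbb P^2$. It is an oriented triangle with triple arrows, and it has no reddening sequence. Its integer attractor invariants are $1$ on the $e_i$, take a constant value on the multiples of $(1,1,1)$, and vanish elsewhere \cite{BDLP24}. Hence its DT invariants satisfy a uniform exponential bound, and its total wall-crossing automorphism is analytic.
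\end{ex}

\begin{ex}\label{ex: Baker}
Let $\Gamma=\Z$ and $Z(1)=1$. Take the stability data whose only nontrivial $A_l$ is $y\mapsto e^y-1$. They are analytic. If the $a(\gamma)$ were exponentially bounded, the vector field $\log A_l$ would converge, and so would all fractional iterates of $e^y-1$. By Baker's theorem \cite{Bak58}, only the integer iterates converge. Thus, for arbitrary vector fields, analyticity does not imply an exponential bound on the $a(\gamma)$ themselves.
\end{ex}

\end{document}
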